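\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\C[\![\hbar]\!]}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\tp}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{A short proof of the Ashton--Mudrov theorem\\
on quantum conjugacy classes of $GL(n)$}
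\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $O$ be a semisimple conjugacy class of $GL(n)$ and $\C_\hbar[O]$ its
equivariant quantization. Ashton and Mudrov attached a highest weight module
over $U_q\bigl(\mathfrak{gl}(n)\bigr)$ to each diagonal matrix in $O$ and
proved that $\C_\hbar[O]$ acts faithfully on all these modules. We give a
short proof of their theorem. Its main step, the polynomial equation for the
quantum coordinate matrix, follows from the fact that a Verma module contains
no proper copy of itself. Neither the parabolic case nor flatness of
$\C_\hbar[O]$ is assumed. The proof also applies to semisimple adjoint orbits
in $\mathfrak{gl}(n)$.
\end{abstract}

\section{Introduction}
Let $O$ be a semisimple conjugacy class of the complex group $G=GL(n)$, and
put $\g=\mathfrak{gl}(n)$. The quantized coordinate ring $\C_\hbar[O]$ of
\cite{DM,M1} is generated by the entries of a matrix that satisfies the
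reflection equation, is annihilated by a given polynomial, and has prescribed
q-traces of powers. For each diagonal matrix in $O$, Ashton and Mudrov defined
a quotient $M_{\si\cdot\la}$ of a Verma module over $U_q(\g)$, which in
general is not induced from a parabolic subalgebra. Their main result,
\cite[Theorem 6.10]{AM1}, says that $M_{\si\cdot\la}$ carries a faithful
(``exact'') representation of $\C_\hbar[O]$. This note gives a simpler proof.

The difficulty is to show that the superfluous eigenvalues of an invariant
operator $\Q$ disappear from $\C^n\tp M_{\si\cdot\la}$. In \cite{AM1} this
tensor product is studied through a diagram calculus for Chevalley monomials,
explicit singular vectors, their leading coefficients and their divisors. The
sequel on orthogonal and symplectic groups \cite{AM2} develops the diagram
calculus further. The more recent approach of \cite{M3} rests on contravariant
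forms, the extremal projector and the classical limit of Shapovalov elements.

We replace this analysis with a comparison of dimensions. Over the field
$\C(\!(\hbar)\!)$, the $n$ eigenvalues of $\Q$ on the tensor product of $\C^n$
with the relevant Verma module $\hat M$ are distinct, so the eigenspaces are
Verma modules. The same is true for each Verma submodule $N\subset\hat M$ that
is factored out. For a suitable $N$, a superfluous eigenvalue has isomorphic
eigenspaces in $\C^n\tp N$ and in $\C^n\tp\hat M$. They must then coincide,
and the eigenvalue is absent from the quotient. This is
Proposition~\ref{minpol}. It uses nothing about the generator of $N$ except
its weight, and no singular vector of the tensor product is computed.

The mechanism is that of Jantzen's translation to a wall,
\cite[Chapter 2]{J1}. The vanishing it yields is also found in
\cite[Lemma 6.4]{AM1}, where it is derived from explicit formulas. For simple
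highest weight modules over the classical $U(\g)$, minimal polynomials were
determined by Protsak \cite{P} by another method. Our proof of faithfulness
adapts the invariant ideal argument of \cite{M1,AM1}. It is arranged so that
no PBW basis of $M_{\si\cdot\la}$ is needed, and flatness of $\C_\hbar[O]$
becomes a consequence instead of an input. The supporting lemmas are known; we
prove them so that only general facts about quantum groups and classical
invariants are quoted.

Section 2 fixes the notation and lists the facts on quantum groups. The
modules are defined in Section 3, and the relations of $\C_\hbar[O]$ are
verified in Section 4. Section 5 proves faithfulness and closes with the case
of adjoint orbits.

\section{Preliminaries}
Write $n=n_1+\ldots+n_k$ with $n_r>0$ and put $m_r=n_1+\ldots+n_{r-1}+1$. We
call $\{m_r,\ldots,m_r+n_r-1\}$ the $r$-th block. Fix $x_1,\ldots,x_k\in\Ch$
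whose constant terms $\bar x_r$ are non-zero and pairwise distinct. Let $o$ be
the diagonal matrix with $\bar x_r$ on the $r$-th block, and let $O$ be its
conjugacy class. A permutation $\si\in S_n$ is {\em admissible} if it is
increasing on every block. The map $\si\mapsto\si(o)$ is a bijection from
admissible permutations to diagonal matrices in $O$.

\begin{lemma}\label{classical}
The ideal of $O$ in $\C[\End(\C^n)]$ is generated by the entries of
$\prod_r(X-\bar x_r)$ and by $\Tr(X^m)-\sum_r n_r\bar x_r^m$, $m=1,\ldots,k$.
\end{lemma}
\begin{proof}
A common zero is diagonalizable with eigenvalues among the $\bar x_r$. The
traces of $X^0,\ldots,X^{k-1}$ determine the multiplicities, by the
Vandermonde determinant, so the zero set is $O$. The differential of
$\prod_r(X-\bar x_r)$ at $o$ multiplies the matrix unit $e_{ij}$ by a scalar,
which is non-zero exactly when $i,j$ lie in one block. Its kernel is thus
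$[\g,o]=T_oO$. Hence the scheme defined by these equations is smooth at $o$,
and everywhere by homogeneity. In particular, it is reduced.
\end{proof}

Let $\ve_1,\ldots,\ve_n$ be the standard orthonormal basis of $\h^*$, where
$\h\subset\g$ is the diagonal subalgebra. Put $\al_i=\ve_i-\ve_{i+1}$,
$\rho=\frac12\sum_i(n+1-2i)\ve_i$, and $\mu_i=(\mu,\ve_i)$. Denote by
$h_\mu\in\h$ the element dual to $\mu$. Set $q=e^\hbar$ and
$[z]=\frac{q^z-q^{-z}}{q-q^{-1}}$. We use the conventions of \cite{AM1} for
the quantum group $U_\hbar(\g)$, with antipode $\gamma$ and
$$
[e_i,f_j]=\delta_{ij}[h_{\al_i}],\quad
\Delta(e_i)=e_i\tp1+q^{h_{\al_i}}\tp e_i,\quad
\Delta(f_i)=1\tp f_i+f_i\tp q^{-h_{\al_i}}.
$$
Let $U_q(\g)$ be the $\Ch$-subalgebra generated by $e_i$, $f_i$,
$q^{\pm h_{\ve_i}}$, with its usual subalgebras $U_q(\n_\pm)$ and
$U_q(\bo_\pm)$. The natural representation $\pi$ on $\C^n$, with basis
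$w_1,\ldots,w_n$, is given by $\pi(e_i)=e_{i,i+1}$, $\pi(f_i)=e_{i+1,i}$,
$\pi(h_{\ve_i})=e_{ii}$. With $\Ru$ the universal R-matrix and $P$ the flip of
$\C^n\tp\C^n$, put
$$
\Q=(\pi\tp\id)(\Ru_{21}\Ru),\qquad S=P\,(\pi\tp\pi)(\Ru),\qquad
\Tr_q(X)=\sum_{i=1}^n q^{n+1-2i}X_{ii}.
$$
We use the following standard facts, see \cite{D,RTF,Ka}.
\begin{enumerate}
\item[(a)] The entries of $\Q$ lie in $U_q(\g)$, and the elements
$\Tr_q(\Q^m)$ are central. For every $U_q(\g)$-module $M$, the operator $\Q$
on $\C^n\tp M$ commutes with $U_q(\g)$.
\item[(b)] For the adjoint action $u\triangleright y=u^{(1)}y\gamma(u^{(2)})$,
the matrix $K=\Q$ satisfies
\begin{equation}\label{RE}
S_{12}K_2S_{12}K_2=K_2S_{12}K_2S_{12},
\end{equation}
\begin{equation}\label{action}
u\triangleright K=\pi\bigl(\gamma(u^{(1)})\bigr)\,K\,\pi(u^{(2)}).
\end{equation}
\item[(c)] One has $\Ru_{21}\Ru=\Delta(z)(z^{-1}\tp z^{-1})$, where $z$ is
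central and acts on a module of integral highest weight $\nu$ by
$q^{(\nu,\nu+2\rho)}$.
\item[(d)] For $\s=\mathfrak{sl}(n)$, there is an algebra isomorphism
$U_\hbar(\s)\simeq U(\s)[\![\hbar]\!]$ identical modulo $\hbar$. Under it,
every module that is free of finite rank over $\Ch$ has the form
$W[\![\hbar]\!]$ for a finite dimensional $\s$-module $W$.
\end{enumerate}

The algebra $\C_\hbar[\End(\C^n)]$ is generated over $\Ch$ by the entries of a
matrix $K$ subject to (\ref{RE}). Its quotient by the relations
\begin{equation}\label{poly}
\prod_{r=1}^k(K-x_r)=0,
\end{equation}
\begin{equation}\label{traces}
\Tr_q(K^m)=\sum_{r=1}^k x_r^m[n_r]\prod_{s\ne r}
\frac{q^{n_s}x_r-q^{-n_s}x_s}{x_r-x_s},\qquad m=1,\ldots,k,
\end{equation}
is, by definition, $\C_\hbar[O]$. Both are $U_\hbar(\g)$-module algebras via
(\ref{action}), and $K\mapsto\Q$ is an equivariant homomorphism
$\C_\hbar[\End(\C^n)]\to U_q(\g)$. Modulo $\hbar$, equation (\ref{RE}) says
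that the entries of $K$ commute. Therefore
$\C_\hbar[O]/\hbar\C_\hbar[O]=\C[O]$, by Lemma~\ref{classical}.

\section{Singular vectors}
By a weight we mean an element $\mu\in\frac1\hbar\h^*[\![\hbar]\!]$, so that
the $q^{\mu_i}$ are units of $\Ch$. The scalars $[(\mu,\al_i)]$ may have poles
in $\hbar$. For $U_q(\g)$ to act, the Verma module $\hat M_\mu$ is therefore
taken over the field $\F=\C(\!(\hbar)\!)$; we return to $\Ch$ in
Lemma~\ref{lattice}. This module has finite dimensional weight spaces, and it
is freely generated by its highest vector $v_\mu$ over $\F\tp U_q(\n_-)$, an
algebra without zero divisors. Hence a {\em singular} vector of weight $\nu$
in $\hat M_\mu$, that is, a non-zero vector killed by all $e_s$, generates a
submodule isomorphic to $\hat M_\nu$. Put
$$
\hat x_j(\mu)=q^{2(\mu_j-j+1)},\qquad\mbox{so that}\quad
\hat x_i(\mu)/\hat x_j(\mu)=q^{2(\mu+\rho,\ve_i-\ve_j)}.
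$$

Let $\la$ be a weight whose coordinates are constant on every block and
satisfy
\begin{equation}\label{lambda}
x_r=q^{2(\la_{m_r}-m_r+1)},\qquad r=1,\ldots,k.
\end{equation}
The weights $\la\in\frac1\hbar\mathfrak{c}^*_{\mathfrak{l},reg}$ of \cite{AM1}
are those with $\hbar\la\in\h^*$. Fix an admissible $\si$ and put
$\si\cdot\la=\si(\la+\rho)-\rho$. Then
\begin{equation}\label{strings}
\hat x_{\si(m_r+p)}(\si\cdot\la)=q^{-2p}x_r,\qquad 0\leqslant p<n_r,\quad
r=1,\ldots,k.
\end{equation}
{\em These $n$ elements of $\F$ are pairwise distinct.} Call
$(i,j)=\bigl(\si(l),\si(l+1)\bigr)$ a {\em link} if $l$ and $l+1$ lie in one
block. For a link we have $i<j$ and $(\si\cdot\la+\rho,\ve_i-\ve_j)=1$. Every
index $j$ other than $\si(m_1),\ldots,\si(m_k)$ is the second member of a
link.

Given a weight $\mu$ and an index $j$, set $a_l=(\mu+\rho,\ve_l-\ve_j)$ and
$$
\check f_{jj}=1,\qquad
\check f_{lj}=[a_{l+1}]\,f_l\check f_{l+1,j}-[a_{l+1}-1]\,\check f_{l+1,j}f_l,
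\quad l<j.
$$
In particular, $\check f_{j-1,j}=f_{j-1}$. These are the dynamical root
vectors of \cite{M2,AM1} specialized at $\mu$. The next lemma, cf.\ \cite{M2},
is the only place where their form matters.

\begin{lemma}\label{singular}
If $\mu=\si\cdot\la$ and $(i,j)$ is a link, then
$\check f_{ij}v_\mu\in\hat M_\mu$ is singular.
\end{lemma}
\begin{proof}
Write $F_l=\check f_{lj}$. We claim that for $l<j$, any weight $\mu$, and any
vector $v$ of weight $\mu$ killed by $e_l,\ldots,e_{n-1}$,
$$
e_sF_lv=\delta_{sl}[a_l-1]F_{l+1}v,\qquad s\geqslant l.
$$
This is clear for $l=j-1$. Let $l<j-1$, and put $b=a_{l+1}$,
$c=(\mu,\al_l)=a_l-b-1$. Then
$$
e_lF_lv=\bigl([b][c+1]-[b-1][c]\bigr)F_{l+1}v=[b+c]F_{l+1}v,
$$
as claimed. For $s>l$ use descending induction, applying the claim for $l+1$
to $v$ and to $f_lv$. The shift of $\mu$ by $-\al_l$ raises $a_{l+1}$ by one
and does not change $F_{l+1}$ or $F_{l+2}$. Hence
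$e_sF_lv=\delta_{s,l+1}[b][b-1](f_lF_{l+2}-F_{l+2}f_l)v=0$.

For a link, $a_i=1$, and the $e_s$ with $s<i$ commute with $F_i$. So all $e_s$
kill $F_iv_\mu$. Finally, $\pi(F_i)w_i=\prod_{l=i+1}^{j}[1-a_l]\,w_j$. A
factor vanishes only if $\hat x_l(\mu)=q^2\hat x_j(\mu)=\hat x_i(\mu)$, which
is impossible for $l\ne i$. Thus $F_i\ne0$ and $F_iv_\mu\ne0$.
\end{proof}

The module $M_{\si\cdot\la}$ of Ashton and Mudrov is the quotient of
$\hat M_{\si\cdot\la}$ by the submodule generated by the vectors
$\check f_{ij}v_{\si\cdot\la}$, over all links $(i,j)$. It is non-zero, since
these vectors are singular and their weights are lower than $\si\cdot\la$.

\section{The $U_q(\g)$-module $\C^n\tp M_{\si\cdot\la}$}
We first recall how $\Q$ acts in the case of a Verma module, cf.\ \cite{M1}.
The second part of the lemma is the q-analogue of the Perelomov--Popov
formula, cf.\ \cite{GZB,M1,JLM}.

\begin{lemma}\label{Verma}
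Let $\mu$ be a weight such that the $\hat x_j=\hat x_j(\mu)$ are pairwise
distinct. Then $\Q$ is diagonalizable on $\C^n\tp\hat M_\mu$ with eigenvalues
$\hat x_1,\ldots,\hat x_n$, and the eigenspace of $\hat x_j$ is isomorphic to
$\hat M_{\mu+\ve_j}$. The element $\Tr_q(\Q^m)$ acts on $\hat M_\mu$ by the
scalar
\begin{equation}\label{PP}
\sum_{j=1}^n\hat x_j^m\prod_{l\ne j}
\frac{q\hat x_j-q^{-1}\hat x_l}{\hat x_j-\hat x_l}.
\end{equation}
\end{lemma}
\begin{proof}
The module $\C^n\tp\hat M_\mu$ is induced from the $U_q(\bo_+)$-module
$\C^n\tp\F v_\mu$. So the flag $\Span(w_1,\ldots,w_j)$ gives a filtration
$0=V_0\subset\ldots\subset V_n$ with $V_j/V_{j-1}\simeq\hat M_{\mu+\ve_j}$.
The weights $\mu+\ve_1,\ldots,\mu+\ve_j$ of the generators of $V_j$ do not
occur in $V_n/V_j$. Hence $\Q$ preserves $V_j$ and acts on $V_j/V_{j-1}$ by a
scalar $y_j$. Let $\tau_m$ be the scalar by which $\Tr_q(\Q^m)$ acts on
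$\hat M_\mu$.

The construction makes sense with invertible indeterminates in place of the
$q^{\mu_i}$, so $y_j$ and $\tau_m$ are Laurent polynomials in them. By Zariski
density, it suffices to compute them for integers $\mu_1>\ldots>\mu_n$. Then
(c) gives $y_j=q^{2(\mu+\rho,\ve_j)-2(\rho,\ve_1)}=\hat x_j$, which implies
the first assertion. For the finite dimensional simple modules $L_\nu$ we have
$\C^n\tp L_\mu=\bigoplus_jL_{\mu+\ve_j}$. The trace of
$\Delta(q^{2h_\rho})\Q^m$ on this space, taken in two ways, gives
$$
\tau_m\dim_qL_\mu=\sum_j\hat x_j^m\dim_qL_{\mu+\ve_j}.
$$
Now (\ref{PP}) follows from Weyl's formula
$\dim_qL_\nu=\prod_{\al>0}[(\nu+\rho,\al)]/[(\rho,\al)]$.
\end{proof}

\begin{propn}\label{minpol}
The operator $\prod_{r=1}^k(\Q-x_r)$ vanishes on $\C^n\tp M_{\si\cdot\la}$.
\end{propn}
\begin{proof}
Put $\mu=\si\cdot\la$. By (\ref{strings}) and Lemma~\ref{Verma},
$\C^n\tp\hat M_\mu$ is the direct sum of the eigenspaces
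$Y_j\simeq\hat M_{\mu+\ve_j}$ of $\Q$, with eigenvalues $\hat x_j(\mu)$.

Let $(i,j)$ be a link. The vector $\check f_{ij}v_\mu$ generates a submodule
$N\simeq\hat M_\nu$ with $\nu=\mu-\ve_i+\ve_j$. Since
$\hat x_i(\mu)=q^2\hat x_j(\mu)$, the sequence $\hat x(\nu)$ is $\hat x(\mu)$
with the $i$-th and $j$-th terms exchanged. So Lemma~\ref{Verma} applies to
$\nu$. For the eigenvalue $\hat x_i(\nu)=\hat x_j(\mu)$ it gives
$$
Y_j\cap(\C^n\tp N)\simeq\hat M_{\nu+\ve_i}=\hat M_{\mu+\ve_j}\simeq Y_j.
$$
Weight spaces are finite dimensional, hence $Y_j\subset\C^n\tp N$, and $Y_j$
maps to zero in $\C^n\tp M_\mu$. Only the $Y_{\si(m_r)}$ remain, and their
eigenvalues are the $x_r$.
\end{proof}

\begin{propn}\label{qtraces}
The matrix $\Q$ satisfies (\ref{traces}) on $M_{\si\cdot\la}$.
\end{propn}
\begin{proof}
Substitute (\ref{strings}) in (\ref{PP}). If $(i,j)$ is a link, the factor
with $l=i$ kills the $j$-th summand. In the summand with $\hat x_j=x_r$, the
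factors coming from each block telescope:
$$
\prod_{p=1}^{n_r-1}\frac{q-q^{-2p-1}}{1-q^{-2p}}=[n_r],\qquad
\prod_{p=0}^{n_s-1}\frac{qx_r-q^{-2p-1}x_s}{x_r-q^{-2p}x_s}
=\frac{q^{n_s}x_r-q^{-n_s}x_s}{x_r-x_s},\quad s\ne r.
$$
This gives the right-hand side of (\ref{traces}).
\end{proof}

\section{Realization of $\C_\hbar[O]$ on $M_{\si\cdot\la}$}
Put $A=\C_\hbar[O]$, and let $A^d\subset A$ be the $\Ch$-span of the monomials
of degree at most $d$ in the $K_{ij}$. It is a quotient of the corresponding
subspace of the free algebra, a $U_\hbar(\s)$-module that is free of finite
rank over $\Ch$. By (d), $A$ becomes a locally finite $\s$-module. The action
is $\Ch$-linear and reduces modulo $\hbar$ to the conjugation action on
$\C[O]$. Thus $A$ is the direct sum of its isotypic components $A_\xi$, and
the same holds for its subquotients. The following finiteness property is
known from \cite{M1}; we check it directly.

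\begin{lemma}\label{finite}
Every $A_\xi$ is finitely generated over $\Ch$.
\end{lemma}
\begin{proof}
Consider the graded algebra $B=\bigoplus_dB^d$, $B^d=A^d/A^{d-1}$. By
(\ref{RE}), (\ref{poly}) and (\ref{traces}), the algebra $B/\hbar B$ is a
quotient of $\C[\g]$ in which $X^k=0$ and $\Tr(X^m)=0$ for
$1\leqslant m\leqslant k$, hence for all $m\geqslant1$. These traces generate
$\C[\g]^G$, and every isotypic component of $\C[\g]$ is a finitely generated
$\C[\g]^G$-module, \cite{Ko}. So $(B/\hbar B)_\xi$ is finite dimensional, and
$B^d_\xi=\hbar B^d_\xi$ for all large $d$. For these $d$, Nakayama's lemma
gives $B^d_\xi=0$. Hence $A_\xi$ lies in some $A^d$.
\end{proof}

\begin{propn}\label{faithful}
Let $M$ be any non-zero $U_q(\g)$-module over $\F$ on which $\Q$ satisfies
(\ref{poly}) and (\ref{traces}). Then the homomorphism $A\to\End(M)$,
$K\mapsto\Q$, is injective.
\end{propn}
\begin{proof}
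Let $J$ be the kernel. By (b), it is stable under the $e_i$ and $f_i$. These
generate $U_\hbar(\s)$ topologically, and $\Ch$-submodules of $A^d$ are
closed, so $J$ is an $\s$-submodule. By Lemma~\ref{finite}, Nakayama's lemma
applies to each isotypic component of $J$ and of $A/J$.

The image of $J$ in $A/\hbar A=\C[O]$ is an $SL(n)$-invariant ideal. As $O$ is
a single orbit, this image is $\C[O]$ or zero. In the first case
$A/J=\hbar(A/J)$, so $A/J=0$, contrary to $M\ne0$. Thus $J\subset\hbar A$.
Since $\hbar$ is invertible on $M$, this means $J=\hbar J$, whence $J=0$.
\end{proof}

The $\Ch$-form of $M_{\si\cdot\la}$ is its regular part
$M^+_{\si\cdot\la}=U_q(\n_-)v$, where $v$ is the image of $v_{\si\cdot\la}$.

\begin{lemma}\label{lattice}
The $\Ch$-module $M^+_{\si\cdot\la}$ is free and stable under the entries of
$\Q$.
\end{lemma}
\begin{proof}
Its weight spaces are finitely generated and torsion free, hence free. The
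R-matrix multiplies $w_j\tp v$ by the unit $q^{(\si\cdot\la,\ve_j)}$, and the
entries of $(\pi\tp\id)(\Ru_{21})$ lie in $U_q(\bo_-)$. So
$\Q_{ij}v\in M^+_{\si\cdot\la}$. By (b), the $\Ch$-span of the $\Q_{ij}$ is
stable under the adjoint action. For $y$ in this span, the identity
$yf_l=f_ly-(f_l\triangleright y)q^{-h_{\al_l}}$ and induction on $d$ give
$yf_{l_1}\ldots f_{l_d}v\in M^+_{\si\cdot\la}$.
\end{proof}

\begin{thm}[Ashton--Mudrov]\label{main}
Let $\si$ be admissible, and let $\la$ be constant on blocks and satisfy
(\ref{lambda}). Then the action of $\C_\hbar[\End(\C^n)]$ on
$M_{\si\cdot\la}$ descends to a faithful representation of $\C_\hbar[O]$. The
same is true for $M^+_{\si\cdot\la}$. Moreover, $\C_\hbar[O]$ is free over
$\Ch$.
\end{thm}
\begin{proof}
The action descends by Propositions~\ref{minpol} and \ref{qtraces}, and it is
faithful by Proposition~\ref{faithful}. It restricts to $M^+_{\si\cdot\la}$ by
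Lemma~\ref{lattice}, and stays faithful because $M^+_{\si\cdot\la}$ spans
$M_{\si\cdot\la}$ over $\F$. Faithfulness shows that $A$ is torsion free, so
every $A_\xi$ is free by Lemma~\ref{finite}.
\end{proof}

We finish with the additive version, which is stated in
\cite[Theorem 6.11]{AM1}. Let $x_1,\ldots,x_k\in\C[\![t]\!]$ have pairwise
distinct constant terms, zero being allowed, and let $O\subset\g$ be the
corresponding adjoint orbit. Denote by $U(\g_t)$ the $\C[\![t]\!]$-subalgebra
of $U(\g)\tp\C[\![t]\!]$ generated by the entries of
$E=t\sum_{i,j}e_{ij}\tp e_{ji}$. Let $\C_t[O]$ be its quotient by the
relations
$$
\prod_{r=1}^k(E-x_r)=0,\qquad
\Tr(E^m)=\sum_{r=1}^kx_r^mn_r\prod_{s\ne r}
\Bigl(1+\frac{tn_s}{x_r-x_s}\Bigr),\quad m=1,\ldots,k.
$$
Define the $U(\g)$-module $M_{\si\cdot\la}$ over $\C(\!(t)\!)$ and its regular
part $M^+_{\si\cdot\la}$ as above, with $[z]$ replaced by $z$.

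\begin{thm}
Let $\si$ be admissible, and let $\la\in\frac1t\h^*[\![t]\!]$ be constant on
blocks, with $x_r=t(\la_{m_r}-m_r+1)$. Then the action of $U(\g_t)$ on
$M^+_{\si\cdot\la}$ descends to a faithful representation of $\C_t[O]$.
\end{thm}
\begin{proof}
Repeat the argument with $E$ in place of $\Q$ and
$\hat x_j(\mu)=t(\mu_j-j+1)$. The values (\ref{strings}) become $x_r-pt$ and
are again distinct, and $\hat x_i=\hat x_j+t$ for a link. Fact (c) is replaced
by $E=\frac t2(\pi\tp\id)\bigl(\Delta(C)-C\tp1-1\tp C\bigr)$, where the
Casimir element $C$ has eigenvalues $(\nu,\nu+2\rho)$. In Lemma~\ref{Verma}
the scalars are now polynomial in $\mu$, and Weyl's dimension formula turns
the factors in (\ref{PP}) into $(\hat x_j-\hat x_l+t)/(\hat x_j-\hat x_l)$.
They telescope to $n_r$ and $1+tn_s/(x_r-x_s)$. The other steps are unchanged,
except that (d) is not needed, since $\s$ acts on $\C_t[O]$ from the outset.
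\end{proof}

\noindent
The formula for $x_r$ in \cite[Theorem 6.11]{AM1} carries an extra factor $2$.
With the above normalization of $E$, which is that of \cite{AM1}, this factor
has to be dropped, as the relation for $\Tr(E)$ shows.

\end{document}
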